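\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ai}{Ai}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{Asymptotics for the largest singular values of high powers of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract} Let $Y$ be a product of a fixed number of independent $n\times n$ matrices with independent, rotation invariant, subgaussian complex entries. We determine the behavior of the largest singular values of $Y^m$ when the exponent may grow with the dimension. They obey Airy statistics for $m=o(n^{1/4})$. For $m$ of order $n^{1/4}$ they converge to the finite temperature Airy process, the determinantal process known from trapped fermions and from the KPZ equation. For larger exponents, up to $n^{1/2-\eta}$, a diverging number of squared singular values leaves the support of the Fuss-Catalan distribution, and their profile is an explicit Fermi-Dirac integral. All three limits are independent of the distribution of the entries.

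\section{Introduction}

Let $G_1,\ldots,G_r$ be independent $n\times n$ complex Ginibre matrices and put
\[Y=G_rG_{r-1}\cdots G_1.\]
The eigenvalues of $Y^*Y$ form a determinantal process \cite{AIK}, and their macroscopic limit is the Fuss-Catalan distribution of order $r$. Neuschel \cite{N} obtained Plancherel-Rotach formulae for the average characteristic polynomials. Neuschel and Stivigny \cite{NS} extended them to products with a truncated unitary factor and pointed to local universality as the question behind such results. The sine and Airy limits were then proved by Liu, Wang and Zhang \cite{LWZ}. If the number of independent factors grows, the Airy limit persists as long as this number is $o(n)$, and a transition takes place when it is of order $n$ (see \cite{ABK}, \cite{LWW}).

The Fuss-Catalan distribution does not require the factors to be independent. It also describes powers of one matrix \cite{AGT} and general words in Ginibre matrices \cite{DP}. Large powers of Ginibre matrices are studied by way of traces in the recent preprint \cite{SD}. No determinantal formula is available for the singular values of a power, and we are not aware of an earlier result on their edge fluctuations for growing exponents. We show that powers leave the Airy class much earlier than independent products do, and we identify the process that takes its place.

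Fix $r\geq1$; the case $r=1$ of a single matrix is included. Assume that all entries of $G_1,\ldots,G_r$ are independent copies of $n^{-1/2}\zeta$, where the law of $\zeta$ is invariant under rotations of $\mathbb C$ and, for some $A\geq1$,
\begin{equation}\label{ass}\E|\zeta|^2=1,\qquad \E|\zeta|^{2j}\leq A^{j-1}j!\quad(j\geq1).\end{equation}
Let $m=m(n)\geq1$ and $L=rm$, and let $x_1\geq\cdots\geq x_n$ be the eigenvalues of $W=(Y^m)^*Y^m$. The Fuss-Catalan distribution of order $L$ has the right endpoint $x_*=(L+1)^{L+1}/L^L$. We introduce
\begin{equation}\label{par}\delta=\Big(\frac{2(L+1)}n\Big)^{1/3},\qquad\rho=\frac{n\delta}L,\qquad\alpha_n=\frac2{m\delta}=\Big(\frac{4n}{m^3(rm+1)}\Big)^{1/3}\end{equation}
and the rescaled eigenvalues
\[\xi_j=\rho\log(x_j/x_*).\]

Our main result is Theorem \ref{EDGE}. It states that if $\alpha_n\to\alpha\in(0,\infty]$, then the points $\xi_1,\xi_2,\ldots$ converge in distribution to the determinantal process with kernel
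\begin{equation}\label{kernel}\mathcal K_\alpha(x,y)=\int_{-\infty}^\infty\frac{\Ai(x+u)\Ai(y+u)}{1+e^{-\alpha u}}\,du.\end{equation}
The case $\alpha=\infty$ means $m=o(n^{1/4})$, and $\mathcal K_\infty$ is the Airy kernel. For finite $\alpha$ this is the finite temperature Airy kernel. It was found by Johansson \cite{J} in the model of Moshe, Neuberger and Shapiro \cite{MNS}, and it occurs in the solution of the KPZ equation \cite{ACQ}. Beyond the transition, for $n^{1/4}\ll m\leq n^{1/2-\eta}$, Theorem \ref{FD} gives
\begin{equation}\label{fd}\frac{2\sqrt n}{\sqrt r\,m^2}\,\#\Big\{j:\ \frac{2n}{rm^2}\log\frac{x_j}{x_*}>a\Big\}\longrightarrow\frac1\pi\int_0^\infty\frac{\sqrt u}{1+e^{a+u}}\,du\end{equation}
in probability, for every real $a$.

In Section 2 we derive an asymptotic formula for the high moments of $W$. The use of high moments at the edge follows Soshnikov \cite{So}. The reduction of the genus expansion to cubic ribbon graphs follows Okounkov \cite{O}, and we use the language of schemes from \cite{CMS}. Diagram sums of a related kind describe the edge transitions of band matrices in the work of Sodin \cite{S} and of Liu and Zou \cite{LZ1}, \cite{LZ2}. The particular feature of a power is that a factor can be paired with an adjoint factor at another position. These displacements form an integer flow on the ribbon graph, and we compute their weight by a transfer matrix. In Section 3 we show that the same sums over flows arise in the model of Moshe, Neuberger and Shapiro. This comparison yields the kernel \eqref{kernel}.

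\section{Asymptotic formula for the high moments}

We start with four auxiliary results. The letters $C$ and $c$ denote positive constants that depend only on $r$, $A$ and the number $p$ of traces under consideration. The first lemma describes the transfer matrix.

\begin{lemma}\label{TM} Let $M\geq1$, $0\leq d<1/M$, $w=1+d$ and $\gamma=1-Md$. On functions of the states $(j,\pm)$, $1\leq j\leq M$, define
\[(Tf)(j,\pm)=wf(j\pm1,\pm)+df(j,\mp),\qquad f(M+1,+)=f(0,-)=0.\]
Put $\phi(j,+)=M+1-j$ and $\phi(j,-)=j$, and let $\bar y$ be the state $y$ with the opposite sign. Then $R=\sum_{a\geq0}T^a$ converges, and
\[\Big|R(x,\bar y)-\frac{\phi(x)\phi(y)}{M(M+1)\gamma}\Big|\leq6.\]
In particular, all entries of $R$ are at most $7/\gamma$.
\end{lemma}
\begin{proof} We have $(1-T)\phi=\gamma\mathbf1$. Hence the series converges and $R\mathbf1=\phi/\gamma$. Since $T(x,y)=T(\bar y,\bar x)$, the values of $f=R(\cdot,\bar y)$ add up to $\phi(y)/\gamma$. Let $g$ be the indicator of $\bar y$ and $\sigma_j=f(j,+)+f(j,-)$. The equation $f=Tf+g$ reads
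\[w\big(f(j,\pm)-f(j\pm1,\pm)\big)=d\sigma_j+g(j,\pm).\]
It implies $\sigma_{j+1}-\sigma_j=g(j+1,-)-g(j,+)$, so that $|\sigma_j-\sigma_1|\leq1$. Summing the equation from the boundary and using $Md<1$, we get $|f-b\phi|\leq2$ with $b=d\sigma_1/w$. Summation over all states gives $|\phi(y)/\gamma-bM(M+1)|\leq4M$, and the claim follows.
\end{proof}

An \emph{edge function} on a graph is an integer valued function $\ell$ on oriented edges that changes sign under reversal. Its divergence at a vertex is its sum over the outgoing edges, and it is a \emph{flow} if all divergences vanish. We call an edge \emph{good} if it is not a loop and has an endpoint of degree at most three.

\begin{lemma}\label{Flows} Consider a connected graph of cycle rank $b$ in which at most $b'$ edges are not good. Let $f:\mathbb Z\to[0,1]$ be even, with $\sum f^{3/2}\leq S$ and $\sum f\leq S\lambda$, where $S,\lambda\geq1$. Then
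\[\sum_{\ell\ \mathrm{flow}}\ \prod_ef(\ell_e)\leq S^b\lambda^{b'}.\]
If all edges are good, the condition on $\sum f$ is not needed.
\end{lemma}
\begin{proof} Let $\mathcal T$ be a uniform spanning tree and $\theta_e=\mathbb P(e\notin\mathcal T)$. By Kirchhoff's theorem, $1-\theta_e$ is the effective resistance between the endpoints of $e$. Thus $\theta_e\leq2/3$ for good edges. The inequality of the arithmetic and geometric means gives
\[\prod_ef(\ell_e)\leq\E\prod_{e\notin\mathcal T}f(\ell_e)^{1/\theta_e}.\]
It remains to note that a flow is determined by its values on the $b$ edges outside $\mathcal T$.
\end{proof}

A \emph{map} is obtained from $p$ labeled oriented polygons, the faces, by gluing their sides in pairs to an oriented surface. Every face has one distinguished corner, its \emph{root}. For a map with $E$ edges and $V$ vertices we write $\chi=E-V$. A connected map has $\chi\geq-1$, with equality only for trees, which have one face.

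A \emph{scheme} is a connected map with $E\geq1$ and with $J\geq0$ marked vertices, in which every vertex without root or mark has degree at least three. Marks will be needed only in Section 3. The \emph{defect} of a vertex is its degree, plus twice the number of roots and marks it carries, minus three. Defects are nonnegative, and their sum is
\begin{equation}\label{defect}\Delta=3\chi+2p+2J-E.\end{equation}
If $J=0$, then $\chi\geq0$. A scheme is \emph{dominant} if $J=\Delta=0$, which means that the roots sit at $p$ leaves and all other vertices are cubic. There is no loop at a vertex of defect zero, because it would bound a face without a root. So all edges of a dominant scheme are good.

\begin{lemma}\label{Sum} Let $\delta,\tau\in(0,1]$, $\alpha>0$, $\mu=\alpha\delta$ and $\vartheta=\min(1,\alpha)$, and let $\tau\vartheta\leq K\delta^2\leq4\tau\vartheta$. For a scheme $\Gamma$ with $E\leq K$ put
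\[\eps=\tfrac12\sqrt{E/K},\qquad\lambda=\log(e/\eps),\qquad f(\ell)=\frac{e^{-\mu|\ell|/4}}{1+\mu|\ell|/\eps},\]
\[S_\Gamma=\delta^{3\chi+2p+2J}\eps^{-E}(\delta J)^{J/2}\sum_\ell\prod_ef(\ell_e),\]
where $\ell$ runs over the edge functions whose divergence vanishes at the unmarked vertices. Then the sum of $S_\Gamma$ over all schemes with given $E,\chi,J$ is at most
\[C^E\,\tau^\chi\,\vartheta^{p-3/2}\,(\eps\lambda^4)^\Delta\,\big(\lambda\sqrt{\delta/\vartheta}\,\big)^J.\]
For dominant schemes this remains true with $f^{3/4}$ in place of $f$.
\end{lemma}
\begin{proof} Let $X$ be an $E\times E$ GUE matrix with entries of variance one. By Wick's formula, the sum of $E^V$ over all maps with face degrees $d_1,\ldots,d_p$ is
\[\E\prod_i\tr X^{d_i}\leq E^p\,\E\|X\|^{2E}\leq(CE)^E.\]
Hence there are at most $C^EE^\chi$ schemes to be considered.

Identify all marked vertices. Then $\ell$ becomes a flow on a graph of cycle rank at most $\chi+1+J$. An edge is good unless it touches a marked vertex or a vertex of positive defect, and there are at most $4\Delta+J$ such edges. Moreover,
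\[\sum f^{9/8}\leq C(1+\eps/\mu),\qquad\sum f\leq C(1+\eps/\mu)\lambda,\qquad1+\eps/\mu\leq2\sqrt{E/(\tau\vartheta^3)}.\]
By \eqref{defect} we have $\delta^{3\chi+2p+2J}\eps^{-E}=(\delta/\eps)^{3\chi+2p+2J}\eps^\Delta$, and $\delta/\eps\leq4\sqrt{\tau\vartheta/E}$. Lemma \ref{Flows} therefore bounds the sum by $C^E(\eps\lambda^4)^\Delta\lambda^J$ times
\[E^\chi\Big(\frac{\tau\vartheta}E\Big)^{\frac{3\chi}2+p+J}\Big(\frac E{\tau\vartheta^3}\Big)^{\frac{\chi+1+J}2}(\delta J)^{\frac J2}=\tau^\chi\vartheta^{p-\frac32}\Big(\frac\tau E\Big)^{p-\frac12}\Big(\frac{\tau\delta J}{\vartheta E}\Big)^{\frac J2}.\]
Since $J\leq2E$, this proves both statements.
\end{proof}

\begin{lemma}\label{Convex} Let $g_n\geq0$ be convex functions on an open convex subset of $\mathbb R^p$, and let $h_n\to0$. Give each point $t\in h_n\mathbb Z^p$ of this set the mass $h_n^pg_n(t)$. If these measures are locally uniformly bounded, then the $g_n$ are locally uniformly bounded and Lipschitz. If the measures converge vaguely, then the $g_n$ converge locally uniformly to the density of the limit.
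\end{lemma}
\begin{proof} The value at a lattice point is at most the average over a lattice cube centered there. This gives local bounds, and convexity gives Lipschitz bounds. Every subsequential limit of $g_n$ is a density of the vague limit.
\end{proof}

We now turn to the moments
\[\mathcal M_n(t)=\E\prod_{i=1}^p\sum_je^{t_i\xi_j},\qquad t\in(0,\infty)^p,\]
which are convex functions of $t$. For the rest of this section we assume $m\leq n^{1/2-\eta}$ for some $\eta>0$. We use \eqref{par} and put
\[\mu=\alpha_n\delta=2/m,\qquad\vartheta=\min(1,\alpha_n),\qquad K=\tau\vartheta\rho,\]
where $\tau>0$ is small and fixed. Then $K$ grows at least like a positive power of $n$, and
\begin{equation}\label{sizes}\rho\delta^2=\frac{2(L+1)}L\in[2,4],\qquad LK\leq Cn^{3/4},\qquad\frac{KL^2}n\leq2r\tau.\end{equation}

Suppose first that the entries are Gaussian. We represent $\tr W^k$ by a polygon with $2Lk$ sides. Starting at the root, its corners have the \emph{heights} $0,1,\ldots,L,L-1,\ldots,1$, repeated $k$ times. A side between the heights $h-1$ and $h$ has \emph{level} $h$. It stands for an entry of $G_{h\bmod r}$, conjugated if the side ascends, with the row index at its upper end. Wick's formula gives
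\begin{equation}\label{wick}\mathcal M_n(k/\rho)=\sum n^{-\chi}x_*^{-|k|},\qquad k\in\mathbb N^p,\quad|k|=k_1+\cdots+k_p.\end{equation}
The sum runs over all maps in which every edge joins an ascending and a descending side whose levels agree modulo $r$. For an oriented edge, let $r\ell_e$ be the level on its left minus the level on its right. Around a vertex these differences telescope. Thus $\ell$ is a flow, and $|\ell_e|<m$.

In a connected map we repeatedly delete the leaves that carry no root. What remains is the \emph{core}. Unless the map is a tree, suppressing the rootless vertices of degree two in the core gives a scheme $\Gamma$ with $J=0$. Every edge of $\Gamma$ stands for a \emph{chain} of core edges. Let $\nu_{\Gamma,n}$ be the measure to which each map with scheme $\Gamma$ contributes the mass $\rho^{-p}n^{-\chi}x_*^{-|k|}$ at the point $k/\rho$. To study it, we give a map the weight $n^{-\chi}\prod_iy_i^{k_i}$. We first sum over the deleted trees and then over the chains.

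\emph{The trees.} Consider a face with parameter $y$, and give each corner of height $0$ or $L$ the weight $\sqrt y$. The flow vanishes on deleted edges. Let $a_h$ and $b_h$ be the generating functions of the trees attached at height $h$ by one edge going up or down, respectively, and put $a_L=b_0=\sqrt y$. The boundary of a face turns only at the heights $0$ and $L$, so the two kinds of trees alternate around a vertex. Therefore
\[a_{h-1}=a_hw_h,\qquad b_{h+1}=b_hw_h,\qquad\text{where }w_h=(1-a_hb_h)^{-1}.\]
These equations give $w_h-1=a_hb_{h+1}=w_{h+1}-1$. Hence $w_h=w$ does not depend on $h$, and
\[a_h=\sqrt y\,w^{L-h},\qquad b_h=\sqrt y\,w^h,\qquad w=1+yw^{L+1}.\]
The series $w$ also counts the maps that are trees, and its coefficients are the Fuss-Catalan numbers. By Stirling's formula, trees contribute to \eqref{wick} the amount
\begin{equation}\label{tree}\frac{n\,x_*^{-k}}{Lk+1}\binom{(L+1)k}k=\frac{1+O(1/k)}{2\sqrt\pi\,(k/\rho)^{3/2}},\end{equation}
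uniformly in $L$. For $0<y\leq1/x_*$ we write $w=1+(1-\eps)/L$ with $0\leq\eps<1$. For $\eps\leq1/2$ we have
\begin{equation}\label{eps}-\log(yx_*)=\sum_{j\geq2}\frac{\eps^j}j\big(1-(L+1)^{1-j}\big)=\frac{\eps^2}{\rho\delta^2}(1+O(\eps)),\end{equation}
and this quantity is at most $\eps^2$.

The boundary of a face of the core is a closed walk in $\{0,\ldots,L\}$ with steps $\pm1$, which may now turn at any height. The trees give the factor $w$ at a straight corner, $wa_h$ at a peak and $wb_h$ at a valley. The sum of the peak heights minus the sum of the valley heights is half the length of the walk. So the product of these factors is unchanged if we use the weights
\begin{equation}\label{corner}\sqrt w\ \text{ at a straight corner},\qquad\sqrt{w-1}\ \text{ at a turn}.\end{equation}
The root corner is a turn at height zero. It has an additional factor $w$ for the position of the root among its trees.

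\emph{The chains.} The flow has a constant value $\ell$ along a chain. The state of one of its edges is $(j,\pm)$, where $j\leq M=L-r|\ell|$ is the smaller of its two levels and the sign tells whether the chain goes up or down. At an inner vertex of the chain, the two corners are both straight or both turns. If the adjacent faces have the same parameter, \eqref{corner} gives exactly the matrix $T$ of Lemma \ref{TM}. The chain therefore contributes $R(x,\bar y)$, where $x$ and $y$ are the states in which it leaves its two endpoints, and
\begin{equation}\label{gamma}\gamma=\eps+(1-\eps)|\ell|/m\geq\max(\eps,|\ell|/m).\end{equation}
If the faces have parameters $w_i=1+d_i$ and $w_j=1+d_j$, the transfer matrix lies entrywise between the matrices $T$ with $d=\sqrt{d_id_j}$ and $d=(d_i+d_j)/2$.

\emph{The vertices.} Given the flow, it remains to choose at each vertex of $\Gamma$ the height of one corner and the directions, up or down, of the $D$ chains leaving it. A corner is a turn exactly if the two adjacent directions agree, and a turn has weight at most $L^{-1/2}$. For $D=3$ there is at least one turn. At a vertex with a root there is a turn and the height is fixed. In all cases the sum of the corner weights over these choices is at most $C^DL^{(D-2)/2}$. Including the normalization, the vertices thus contribute at most
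\begin{equation}\label{vert}C^E\rho^{-p}(L/n)^\chi\leq C^E\delta^{3\chi+2p}.\end{equation}

We can now bound the contributions of all schemes. Use the parameter $\eps=\frac12\min(1,\sqrt{E/K})$ in every face. Let $B_\Gamma$ be $\rho^{-p}e^E$ times the total weight of the maps with scheme $\Gamma$ whose core has at most $LK$ edges. A map has $L|k|$ edges, so \eqref{eps} gives
\begin{equation}\label{cher}\nu_{\Gamma,n}\{t:\ t_1+\cdots+t_p\leq\tau\vartheta\}\leq B_\Gamma.\end{equation}

\begin{lemma}\label{Bound} Let $a\geq1$, and let $\tau$ be small enough in terms of $a$, $p$ and $r$. Then, for all large $n$ and all $E$,
\[\sum_{\Gamma\text{ with }E\text{ edges}}B_\Gamma\leq C_\tau\,\vartheta^{p-3/2}a^{-E}.\]
If $\Gamma$ is fixed and not dominant, then $B_\Gamma=o(\vartheta^{p-3/2})$. If $\Gamma$ is dominant, the same holds for the part of $B_\Gamma$ in which some chain has at most two edges.
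\end{lemma}
\begin{proof} Let $E\leq K$, and let $f$ be as in Lemma \ref{Sum}. Since $\mu|\ell|\leq2$, Lemma \ref{TM} and \eqref{gamma} bound every chain by $Cf(\ell)/\eps$. With \eqref{vert} this gives $B_\Gamma\leq C^ES_\Gamma$. As $\chi\geq(E-2p)/3$, Lemma \ref{Sum} proves the first claim in this range. For a fixed scheme we have $\eps\to0$, which proves the second claim. A chain with at most two edges contributes at most $C\leq C(f(\ell)/\eps)^{3/4}$. The last statement of Lemma \ref{Sum} then saves a factor $\eps^{1/4}$, which proves the third claim.

Now let $E>K$. We may assume $E\leq LK$. Here $\eps=1/2$, so every chain contributes at most $14$. The heights of all corners of $\Gamma$, and hence the flow, are determined by the net changes of height along the chains. These changes form an integer vector of $\ell^1$-norm at most $LK$, for which there are at most $(CLK/E)^E$ choices. Each of the $V_3$ rootless cubic vertices gives a factor $L^{-1/2}$. Comparing $E=\sum D/2$ with $2\chi=\sum(D-2)$ vertex by vertex, we find $E-V_3/2\leq2\chi+2p$. The sum over the schemes with given $E$ and $\chi$ is therefore at most
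\[C^EE^\chi n^{-\chi}(K/E)^EL^{2\chi+2p}\leq C^EL^{2p}(KL^2/n)^\chi\leq C^EL^{2p}(2r\tau)^\chi.\]
Every fixed power of $n$ is eventually smaller than $2^K<2^E$, so the first claim follows again.
\end{proof}

For a dominant scheme, let $i(e)$ and $j(e)$ be the faces on the two sides of the edge $e$, and define
\begin{equation}\label{F}F_\Gamma(s;\alpha)=\sum_{\ell\ \mathrm{flow}}\ \prod_e\frac1{s_{i(e)}+s_{j(e)}+\alpha|\ell_e|},\qquad s\in(0,\infty)^p.\end{equation}
The series converges by Lemma \ref{Flows}. It is continuous in $\alpha\in(0,\infty]$, where only $\ell=0$ is kept for $\alpha=\infty$.

\begin{lemma}\label{Dom} Fix a dominant scheme $\Gamma$ and $\sigma\in(0,\infty)^p$, and put $s=\sigma/\sqrt\vartheta$. Then
\[\int e^{-\sum s_i^2t_i}\,d\nu_{\Gamma,n}(t)=F_\Gamma(s;\alpha_n)+o(\vartheta^{p-3/2}),\]
and both sides are $O(\vartheta^{p-3/2})$.
\end{lemma}
\begin{proof} The left side is $\rho^{-p}$ times the total weight for $y_ix_*=e^{-s_i^2/\rho}$. Put $\eps=\delta/\sqrt\vartheta$, which tends to zero. By \eqref{eps}, the parameters of the faces satisfy $\eps_i\sim s_i\delta=\sigma_i\eps$. By \eqref{gamma} and \eqref{vert}, the term of a flow $\ell$ on either side is
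\[O\Big(\vartheta^{E/2}\prod_e(1+\mu|\ell_e|/\eps)^{-1}\Big).\]
We have $E=3\chi+2p$ and $\eps/\mu\leq\vartheta^{-3/2}$. Apply Lemma \ref{Flows} to the function $(1+\mu|\ell|/\eps)^{-3/4}$. It shows that both sides are $O(\vartheta^{p-3/2})$, and that the flows with $\max|\ell_e|>Q\eps/\mu$ contribute $O(Q^{-1/4}\vartheta^{p-3/2})$. So it suffices to show, for fixed $Q$, that the terms of the remaining flows are uniformly asymptotic to each other.

These flows satisfy $r|\ell_e|=o(L)$. By Lemma \ref{TM} and the comparison following \eqref{gamma}, the chain $e$ contributes
\[\frac{\beta\,\big(\phi(x)\phi(y)+o(L^2)\big)}{s_{i(e)}+s_{j(e)}+\alpha_n|\ell_e|},\qquad\beta=\frac2{L(L+1)\delta}.\]
The errors are negligible by \eqref{vert}, and the main terms factorize over the vertices. Up to $o(L)$, a chain leaving height $h$ has $\phi=L-h$ if it goes up and $\phi=h$ if it goes down. With $w\sim(L+1)/L$ and $w-1\sim1/L$, the sum at a cubic vertex is asymptotic to
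\[\sum_{h=0}^L\Big(\frac{3(L+1)}{L^{3/2}}\big(h^2(L-h)+h(L-h)^2\big)+\frac{h^3+(L-h)^3}{L^{3/2}}\Big)=\frac{L^{3/2}(L+1)^2}2.\]
A root leaf gives $w\sqrt{w-1}\,L\sim(L+1)/\sqrt L$. We distribute $n^{-\chi}\beta^E$ by giving $n^{1-D/2}\beta^{D/2}$ to each vertex of degree $D$. By \eqref{par},
\[n^{-1/2}\beta^{3/2}\,\frac{L^{3/2}(L+1)^2}2=1,\qquad n^{1/2}\beta^{1/2}\,\frac{L+1}{\sqrt L}=\rho.\]
The $p$ root leaves cancel the prefactor $\rho^{-p}$, and the term of $\ell$ in \eqref{F} remains.
\end{proof}

The next lemma removes the Gaussian assumption.

\begin{lemma}\label{Univ} Let $\tau$ be small enough, and let $\mathcal S$ be a compact subset of $\{u\in(0,\infty)^p:\sum u_i<\tau\}$. If $\mathcal M_n$ and $\mathcal M_n^G$ are the moments for entries satisfying \eqref{ass} and for Gaussian entries, then
\[\rho^{-p}\sum_{k\in\vartheta\rho\mathcal S}\big|\mathcal M_n(k/\rho)-\mathcal M_n^G(k/\rho)\big|=o(\vartheta^{-p/2}).\]
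\end{lemma}
\begin{proof} Give the vertices of a map independent uniform labels in $\{1,\ldots,n\}$. Every edge then names one entry of one of the matrices $G_i$. By rotation invariance, a monomial in the entries has nonzero mean only if each entry occurs as often as its conjugate, say $j$ times. It then arises from $\prod j!$ gluings. Thus \eqref{wick} stays true if each term is multiplied by $\E\Phi$, where $\Phi=\prod(\E|\zeta|^{2j}/j!)$ and the product runs over the entries named. Let $Z$ be the number of edges minus the number of distinct entries named. By \eqref{ass},
\[|\Phi-1|\leq A^Z\mathbf1_{Z>0}.\]

We consider maps with at most $LK$ edges, not necessarily connected. Let $E$ be the total number of edges in the schemes of the components. Let $D_*$ be the maximum, over the labels, of the total degree of the vertices with that label. A spanning forest misses at most $E$ edges. Reveal the labels along this forest. As long as the revealed part has $D_*\leq x$, a new edge repeats an earlier entry with conditional probability at most $x/n$. For every map, \eqref{sizes} therefore gives
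\begin{equation}\label{lab}\E[A^{2Z};D_*\leq x]\leq A^{2E}(1+A^2x/n)^{LK}\leq A^{2E}e^{Cxn^{-1/4}}.\end{equation}

Next fix the cores, and choose the deleted trees at random in proportion to the weights used for $B_\Gamma$. For components that are trees take $\eps=0$. By the recursion for $a_h$ and $b_h$, the numbers of trees attached at the corners and at the new vertices are independent, given their heights and directions. Each is at most $2X+1$ with $X$ geometric of ratio $(w-1)/w\leq1/2$; a root corner counts twice. Expose the vertices of the schemes first, and then at most $n$ further vertices. Each of the latter has a given label with probability $1/n$. So the total degree of that label has an exponential moment at most $C^{E+1}(1+C/n)^n$, and
\[\mathbb P(D_*\geq x,\ \text{at most $LK$ edges})\leq nC^{E+1}e^{-cx}.\]
Combine this with \eqref{lab} by the Cauchy-Schwarz inequality, and sum over $x>x_0=C_1(E+\log n)$. For large $C_1$, the event $D_*>x_0$ contributes at most $n^{-3p}$ to the mean of $A^Z$. The total weight of each component is $O(n)$ by Lemma \ref{Bound}, so this event is negligible.

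For the complementary event, \eqref{lab} gives for every map and all large $n$
\[\E[A^Z;Z>0,D_*\leq x_0]\leq2(2A)^E\,\mathbb P(Z>0,D_*\leq x_0)^{1/2}.\]
By \eqref{tree}, \eqref{cher} and Lemma \ref{Bound}, a component with $p'$ faces has mass $O(\vartheta^{p'-3/2})=O(\vartheta^{-p'/2})$ in the range considered. Lemma \ref{Bound} with $a=4A$ lets us restrict to bounded $E$, to dominant schemes and to chains with at least three edges. The remaining maps have no loops and no multiple edges. Counting pairs of edges with and without a common vertex, we obtain
\[\mathbb P(Z>0,D_*\leq x_0)\leq LKx_0/n+(LK/n)^2\longrightarrow0.\qedhere\]
\end{proof}

\begin{theorem}[High moments]\label{MOM} There are constants $\tau_1\geq\tau_2\geq\cdots>0$, independent of $\alpha$, with the following property. If $\alpha_n\to\alpha\in(0,\infty]$, then $\mathcal M_n$ converges locally uniformly on
\[\Omega_p=\{t\in(0,\infty)^p:\ t_1+\cdots+t_p<\tau_p\min(1,\alpha)\}\]
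to a function $\mathcal M^\alpha$ that depends only on $\alpha$. It is the density of
\[\sum_\pi\ \bigotimes_{I\in\pi}\nu_{|I|}^\alpha,\qquad\nu_p^\alpha=\mathbf1_{p=1}\frac{dt}{2\sqrt\pi\,t^{3/2}}+\sum_{\Gamma}\nu_\Gamma^\alpha.\]
Here $\pi$ runs over the set partitions of $\{1,\ldots,p\}$, $\Gamma$ runs over the dominant schemes with $p$ faces, and $\nu_\Gamma^\alpha$ is the measure with $\int e^{-\sum s_i^2t_i}d\nu_\Gamma^\alpha=F_\Gamma(s;\alpha)$.
\end{theorem}
\begin{proof} By Lemma \ref{Dom} and the continuity theorem for Laplace transforms, $\nu_{\Gamma,n}\to\nu_\Gamma^\alpha$ vaguely for every dominant $\Gamma$. By \eqref{cher} and Lemma \ref{Bound}, we may sum over all schemes on $\Omega_p$, and only the dominant ones survive. Trees are covered by \eqref{tree}. Splitting the maps in \eqref{wick} into components gives the sum over $\pi$. Lemmas \ref{Univ} and \ref{Convex} complete the proof.
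\end{proof}

\section{Asymptotic distribution of the largest singular values}

To identify $\mathcal M^\alpha$ we use the model of Moshe, Neuberger and Shapiro. For $q=e^{-\mu}$, let $(H,U)$ be a pair of an $n\times n$ Hermitian and a unitary matrix with density proportional to
\[\exp\Big(-\frac{n\tr(H-qUHU^*)^2}{2(1-q^2)}\Big)\]
with respect to Lebesgue and Haar measure. Let $\psi_k$ be the orthonormal Hermite functions for the weight $e^{-x^2/2}$. The eigenvalues of $\sqrt nH$ have a density proportional to
\begin{equation}\label{ferm}\sum_{0\leq k_1<\cdots<k_n}q^{k_1+\cdots+k_n}\det[\psi_{k_i}(x_j)]^2.\end{equation}
This follows from the Harish-Chandra-Itzykson-Zuber integral and Mehler's formula; see \cite{MNS} and \cite[Proposition 1]{LW}. For $q=0$ the matrix $H$ is a GUE matrix.

\begin{lemma}\label{MNS} Let $\mu n^{1/3}\to\alpha\in(0,\infty)$, or let $q=0$ and $\alpha=\infty$. Consider the points $2n^{2/3}\log(x/2)$, where $x$ runs over the positive eigenvalues of $H$. After decreasing the constants $\tau_p$ if necessary, the conclusion of Theorem \ref{MOM} holds for these points, with the same limit $\mathcal M^\alpha$.
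\end{lemma}
\begin{proof} In this proof $\delta=n^{-1/3}$, $\rho=2\delta^{-2}$, $\vartheta=\min(1,\mu/\delta)$ and $K=\tau\vartheta\rho$. We treat $\alpha<\infty$; for $q=0$ one keeps only the terms with $\ell=0$.

Diagonalize $U$, with eigenvalues $z_1,\ldots,z_n$. Given $U$, the entries of $H$ on and above the diagonal are independent Gaussians with
\[\E\big[|H_{ab}|^2\,\big|\,U\big]=\frac1n\,\frac{1-q^2}{|1-qz_a/z_b|^2}=\frac1n\sum_{\ell\in\mathbb Z}q^{|\ell|}(z_a/z_b)^\ell.\]
The $z_a$ have a density proportional to $\prod_{a\neq b}(1-z_a/z_b)/(1-qz_a/z_b)$. The Hall-Littlewood polynomials $P_\kappa(z;q)$ are orthogonal for this law. If $\kappa$ has $l\leq n$ parts, their squared norm is $\prod_{i=n-l+1}^n(1-q^i)$ times the squared norm in the ring of symmetric functions (see \cite[III.4 and VI.9]{Mac}). So the second moment of any symmetric function of $z$ is at most its squared norm in that ring. For powers of a power sum this gives
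\begin{equation}\label{HL}\E|\tr U^d|^{2j}\leq j!\Big(\frac d{1-q^d}\Big)^j\leq j!\,(d+1/\mu)^j,\qquad d,j\geq1.\end{equation}

By Wick's formula, the conditional joint cumulant of the traces $\tr(H/2)^{k_i}$ is
\[2^{-|k|}\sum n^{-\chi}\sum_\ell\prod_eq^{|\ell_e|}\prod_v\frac1n\tr U^{d_v}.\]
The first sum runs over the connected maps with face degrees $k_i$, the second over all edge functions, and $d_v$ is the divergence of $\ell$ at $v$. We mark the vertices with $d_v\neq0$. Then we form the core and the scheme as before, retaining the marked vertices, and we define the corresponding measures in $t=k/\rho$.

Give each side of the face $i$ the weight $y_i=1/(2\cosh\eps_i)$. The trees in a corner of the core are counted by $w_i=1+y_i^2w_i^2=1+e^{-2\eps_i}$, and $y_iw_i=e^{-\eps_i}$. Hence a root gives an additional factor $w_i$, and a chain gives
\begin{equation}\label{chain}\frac1{e^{\eps_i+\eps_j+\mu|\ell|}-1}.\end{equation}

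For the bounds on $|k|\leq K$, where $E\leq K$ holds automatically, we take all $\eps_i=\frac12\sqrt{E/K}$. Then $2^{-|k|}\leq e^E\prod y_i^{k_i}$. By H\"older's inequality and \eqref{HL}, the product over the $J$ marked vertices has $L^p$-norm at most
\[\prod_{v\text{ marked}}\frac Cn\sqrt{J(|d_v|+1/\mu)}\leq\Big(\frac{C\delta^2\sqrt{\delta J}}{\sqrt\alpha}\Big)^J\prod_e(1+\mu|\ell_e|),\]
where $e$ runs over the edges of the scheme. Using $e^x-1\geq xe^{x/2}$ in \eqref{chain}, we see that the total variation of the measure of $\Gamma$ on $|k|\leq K$ has $L^p$-norm at most $C^E\alpha^{-J/2}S_\Gamma$. The same holds in every other fixed $L^{p'}$. We have $E\leq3\chi+2p+2J$ and $\lambda\leq C\log n$. So for small $\tau$, Lemma \ref{Sum} gives a geometrically convergent bound, and the schemes with $J>0$ or $\Delta>0$ contribute $o(1)$.

The remaining terms do not depend on $U$. For a dominant scheme and $2y_i=e^{-s_i^2/\rho}$ we have $\eps_i\sim s_i\delta$ and $w_i\to2$. Since $2^p\rho^{-p}n^{-\chi}=\delta^E$, formula \eqref{chain} and dominated convergence show that its Laplace transform tends to $F_\Gamma(s;\alpha)$. Unmarked trees are counted by the Catalan numbers. They give $(1+o(1))\pi^{-1/2}t^{-3/2}$ for even $k$ and nothing for odd $k$. Thus the measures with mass $\rho^{-p}\,\E\prod_i\tr(H/2)^{k_i}$ at $k/\rho$ have locally bounded total variation, and they converge vaguely to $\mathcal M^\alpha(t)\,dt$.

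Finally, write $\tr(H/2)^k=Z_+(k)+(-1)^kZ_-(k)$, where $Z_\pm\geq0$ come from the positive and the negative eigenvalues. By Lemma \ref{Convex}, applied on the lattice of even $k$, the function $\E\prod_i(Z_++Z_-)(\rho t_i)$ is locally uniformly bounded. Every function $\E\prod_iZ_{\pm}(\rho t_i)$, with any choice of signs, is convex and hence locally uniformly Lipschitz. The terms containing $Z_-$ carry an alternating sign, so they vanish in the vague limit. Lemma \ref{Convex} applies to the remaining term.
\end{proof}

\begin{theorem}[Edge universality and the transition]\label{EDGE} Let $r$ be fixed, let the entries be rotation invariant and satisfy \eqref{ass}, and suppose that $\alpha_n\to\alpha\in(0,\infty]$. Then, for every fixed $j$, the vector $(\xi_1,\ldots,\xi_j)$ converges in distribution to the $j$ largest points of the determinantal process with kernel $\mathcal K_\alpha$. In particular,
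\[\lim_{n\to\infty}\mathbb P\Big(\rho\log\frac{\|Y^m\|^2}{x_*}\leq s\Big)=\det(I-\mathcal K_\alpha)_{L^2(s,\infty)}.\]
\end{theorem}
\begin{proof} Let $\mathcal R_n^{(p)}$ be the $p$-th factorial moment measure of the points $\xi_j$. By inclusion and exclusion, $\int e^{t\cdot x}d\mathcal R_n^{(p)}$ is a fixed linear combination of moments $\mathcal M_n$ whose arguments are block sums of $t$. It converges on the open set $\Omega_p$ by Theorem \ref{MOM}. The continuity theorem gives a measure $\mathcal R^{(p)}$, determined by the functions $\mathcal M^\alpha$, such that
\begin{equation}\label{weak}e^{t\cdot x}\mathcal R_n^{(p)}\longrightarrow e^{t\cdot x}\mathcal R^{(p)}\quad\text{weakly, for every }t\in\Omega_p.\end{equation}
By Lemma \ref{MNS}, the same measures $\mathcal R^{(p)}$ are the limits for the matrix $H$. We claim that
\begin{equation}\label{det}d\mathcal R^{(p)}=\det[\mathcal K_\alpha(x_i,x_j)]_{i,j=1}^p\,dx.\end{equation}
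For $\alpha=\infty$ this is the classical edge limit of the GUE.

For $\alpha<\infty$ we use Johansson's grand canonical ensemble \cite{J}. Put $q=\exp(-\alpha n^{-1/3})$, and occupy the states $\psi_k$ independently with probabilities $\pi_k=1/(1+q^{n-k})$. The resulting process is determinantal with kernel
\[\sum_{k\geq0}\pi_k\psi_k(x)\psi_k(y)=\sum_{N\geq1}(\pi_{N-1}-\pi_N)\sum_{k<N}\psi_k(x)\psi_k(y).\]
In the coordinate $n^{1/6}(x-2\sqrt n)$ this kernel converges locally uniformly to $\mathcal K_\alpha$. Indeed, for $N=n+un^{1/3}$ the rescaled inner sum tends to $\mathcal K_\infty(x-u,y-u)$. It is locally bounded by a constant times $1+|u|$, because $\psi_k^2\leq Ck^{-1/6}$, while the weights decay exponentially in $|u|$. So the process converges in distribution to the determinantal process with kernel $\mathcal K_\alpha$.

The number $N$ of particles has mean $n+O(1)$ and variance $O(n^{1/3})$. Conditioning on $|N-n|\leq n^{1/4}$ therefore does not change this limit. The conditioned process is a mixture of the ensembles \eqref{ferm} with $N$ particles, whose edge coordinates agree with the one above up to $o(1)$ on compact sets. Lemma \ref{MNS} applies along every sequence of such $N$. Hence the factorial moment measures of the mixture converge vaguely to $\mathcal R^{(p)}$ for all $p$. Uniform integrability gives \eqref{det}.

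The function $e^{-t\cdot x}$ is bounded on $[s,\infty)^p$. By \eqref{weak} and \eqref{det}, all joint moments of the numbers of points $\xi_j$ in half-lines $(s,\infty)$ converge. The limiting factorial moments are at most $(\int_s^\infty\mathcal K_\alpha(x,x)\,dx)^p$, so they determine the joint law of these numbers. This proves the theorem.
\end{proof}

We now consider exponents beyond the transition.

\begin{theorem}[The edge beyond the transition]\label{FD} Let $r$ and the entries be as in Theorem \ref{EDGE}. Suppose that $m/n^{1/4}\to\infty$ and $m\leq n^{1/2-\eta}$ for some $\eta>0$. Then \eqref{fd} holds in probability for every real $a$.
\end{theorem}
\begin{proof} For fixed $\alpha<\infty$, we use \eqref{weak}, \eqref{det} and $\int e^{tx}\Ai(x)^2dx=e^{t^3/12}/(2\sqrt{\pi t})$ to obtain
\begin{equation}\label{one}\mathcal M^\alpha(t)=\int e^{tx}\mathcal K_\alpha(x,x)\,dx=\frac{\sqrt\pi\,e^{t^3/12}}{2\alpha\sqrt t\,\sin(\pi t/\alpha)},\qquad t\in\Omega_1.\end{equation}
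The bound of Lemma \ref{Bound} passes to the masses $\nu_\Gamma^\alpha(\Omega_1)$, with constants independent of $\alpha$.

In the present situation $\vartheta=\alpha_n\to0$. Put
\[X_n(u)=\alpha_n^{3/2}\sum_je^{u\alpha_n\xi_j},\qquad\Lambda(u)=\frac{\sqrt\pi}{2\sqrt u\,\sin\pi u}.\]
For $p=1$, pass to the variable $u=t/\alpha_n$ and multiply all measures by $\alpha_n^{1/2}$. By Lemma \ref{Dom}, the rescaled measures $\nu_{\Gamma,n}$ and $\nu_\Gamma^{\alpha_n}$ have bounded Laplace transforms whose difference tends to zero. So their difference tends to zero vaguely. We sum over the schemes by Lemma \ref{Bound}, add the trees \eqref{tree}, and apply \eqref{one} and Lemmas \ref{Univ} and \ref{Convex}. This gives $\E X_n(u)\to\Lambda(u)$ for all small $u>0$.

For $p=2$ the normalizing factor is $\alpha_n$, while the connected maps have total mass $O(\alpha_n^{1/2})$ by Lemma \ref{Bound}. Only the disconnected maps survive, and the same argument gives $\E X_n(u)^2\to\Lambda(u)^2$. Hence $X_n(u)\to\Lambda(u)$ in probability for $u$ in an interval.

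If $\mathcal N(a)$ denotes the right side of \eqref{fd}, then $u\int e^{ua}\mathcal N(a)\,da=\Lambda(u)$ for $0<u<1$. Apply the continuity theorem along subsequences on which $X_n(u)$ converges almost surely for all rational $u$ in the interval. It yields
\[\alpha_n^{3/2}\,\#\{j:\alpha_n\xi_j>a\}\longrightarrow\mathcal N(a)\]
in probability. Since $\alpha_n\rho=2n/(rm^2)$ and $\alpha_n^{3/2}\sim2\sqrt n/(\sqrt r\,m^2)$, this is \eqref{fd}.
\end{proof}

\begin{remark} Among the exponents $m\leq n^{1/2-\eta}$, the variable $\xi_1$ converges to the Tracy-Widom distribution if and only if $m=o(n^{1/4})$. Indeed, for finite $\alpha$ the density $\mathcal K_\alpha(x,x)$ is at least a constant times $e^{-\alpha x}$ for large $x$, so the limit in Theorem \ref{EDGE} has a heavier right tail. If $\alpha_n\to0$, then $\xi_1\to\infty$ in probability by Theorem \ref{FD}.
\end{remark}

\begin{remark} As $\alpha\to0$, the largest point of the process \eqref{kernel} has Gumbel fluctuations \cite{J}. We expect the same for $\|Y^m\|$ in the range of Theorem \ref{FD}, but we have not proved it. Real entries and truncated unitary factors are not covered by our arguments either.
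\end{remark}

\begin{thebibliography}{00}
\bibitem{ABK} G. Akemann, Z. Burda, M. Kieburg, From integrable to chaotic systems: universal local statistics of Lyapunov exponents, EPL 126 (2019) 40001.
\bibitem{AIK} G. Akemann, J. Ipsen, M. Kieburg, Products of rectangular random matrices: singular values and progressive scattering, Phys. Rev. E 88 (2013) 052118.
\bibitem{AGT} N. Alexeev, F. G\"otze, A. Tikhomirov, Asymptotic distribution of singular values of powers of random matrices, Lith. Math. J. 50 (2010) 121--132.
\bibitem{ACQ} G. Amir, I. Corwin, J. Quastel, Probability distribution of the free energy of the continuum directed random polymer in $1+1$ dimensions, Comm. Pure Appl. Math. 64 (2011) 466--537.
\bibitem{CMS} G. Chapuy, M. Marcus, G. Schaeffer, A bijection for rooted maps on orientable surfaces, SIAM J. Discrete Math. 23 (2009) 1587--1611.
\bibitem{DP} G. Dubach, Y. Peled, On words of non-Hermitian random matrices, Ann. Probab. 49 (2021) 1886--1916.
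\bibitem{J} K. Johansson, From Gumbel to Tracy-Widom, Probab. Theory Related Fields 138 (2007) 75--112.
\bibitem{LW} K. Liechty, D. Wang, Asymptotics of free fermions in a quadratic well at finite temperature and the Moshe-Neuberger-Shapiro random matrix model, arXiv:1706.06653.
\bibitem{LWW} D.-Z. Liu, D. Wang, Y. Wang, Lyapunov exponent, universality and phase transition for products of random matrices, Comm. Math. Phys. 399 (2023) 1811--1855.
\bibitem{LWZ} D.-Z. Liu, D. Wang, L. Zhang, Bulk and soft-edge universality for singular values of products of Ginibre random matrices, Ann. Inst. H. Poincar\'e Probab. Statist. 52 (2016) 1734--1762.
\bibitem{LZ1} D.-Z. Liu, G. Zou, Edge statistics for random band matrices, arXiv:2401.00492.
\bibitem{LZ2} D.-Z. Liu, G. Zou, Edge universality for inhomogeneous random matrices II: Markov chain comparison and critical statistics, arXiv:2604.20215.
\bibitem{Mac} I. G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford University Press, 1995.
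\bibitem{MNS} M. Moshe, H. Neuberger, B. Shapiro, Generalized ensemble of random matrices, Phys. Rev. Lett. 73 (1994) 1497--1500.
\bibitem{N} T. Neuschel, Plancherel-Rotach formulae for average characteristic polynomials of products of Ginibre random matrices and the Fuss-Catalan distribution, Random Matrices Theory Appl. 3 (2014).
\bibitem{NS} T. Neuschel, D. Stivigny, Asymptotics for characteristic polynomials of Wishart type products of complex Gaussian and truncated unitary random matrices, J. Multivariate Anal. 147 (2016) 155--167.
\bibitem{O} A. Okounkov, Random matrices and random permutations, Int. Math. Res. Not. (2000) 1043--1095.
\bibitem{SD} M. Seleznova, N. D\"ornemann, Large powers of Ginibre matrices: singular-value statistics via eigenvalue traces, arXiv:2611.41087.
\bibitem{S} S. Sodin, The spectral edge of some random band matrices, Ann. of Math. 172 (2010) 2223--2251.
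\bibitem{So} A. Soshnikov, Universality at the edge of the spectrum in Wigner random matrices, Comm. Math. Phys. 207 (1999) 697--733.
\end{thebibliography}
\end{document}
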